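\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Unique ergodicity of flows with impacts]{An elementary proof of unique
ergodicity for Hamiltonian flows with impacts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two uncoupled oscillators, whose potentials have convex square roots,
confined to a star-shaped polygon with horizontal and vertical walls. Fr\k{a}czek
and Rom-Kedar proved that, unless the oscillators are harmonic and resonant, the
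motion at each total energy is uniquely ergodic for almost every partial energy.
Their proof depends on the nondivergence of horocycle flows on moduli space. We give
a short direct proof, with fewer assumptions on the potentials. Its core is a
pigeonhole argument: an interval exchange is uniquely ergodic if its singular orbits
approach the discontinuities gradually over infinitely many runs of scales of a
fixed length.
\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian impact system follows a smooth Hamiltonian flow inside a billiard
table and is reflected elastically at the boundary \cite{KT}. When the Hamiltonian is
the sum of a horizontal and a vertical oscillator and all walls are horizontal or
vertical, impacts preserve the energy of each oscillator. The motion on a level set
of these two integrals is a directional billiard flow in a right-angled polygon
\cite{BEF}, hence a translation flow on a surface whose genus may exceed one.
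Billiards bounded by confocal conics have the same structure \cite{DR}. In both cases
the surface changes with the level set, so the theorem of Kerckhoff, Masur and
Smillie \cite{KMS} on almost every direction of a fixed surface does not apply.

Unique ergodicity on almost every level set was obtained for an ellipse with a
barrier in \cite{FSU}, for nibbled ellipses in \cite{Fr}, and for oscillators in
star-shaped polygons by Fr\k{a}czek and Rom-Kedar \cite{FRK}. The last proof tiles the
surfaces by staircase polygons and applies the criterion of \cite{Fr}. That criterion
comes from a theorem of Minsky and Weiss on curves of interval exchanges \cite{MW14},
which is proved by lifting tangent lines of the curve to horocycles in moduli space
and using quantitative nondivergence \cite{MW02}.

Here we prove the main theorem of \cite{FRK} without any of these tools. From
dynamics we use only the equidistribution of irrational flows on a torus and the
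classical minimality theorem, recalled as Theorem~\ref{thm:min}.

\subsection{The setting}
Let $\mathscr R$ be the class of finite unions of closed rectangles that have
horizontal and vertical sides and contain the origin in their interiors. These are
the polygons described in \cite{FRK} as unions of four staircases. Their essential
property is the following:
\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{a particle that hits a side from within is moving away from the
coordinate axis parallel to that side.}
\end{equation}
Inside $P\in\mathscr R$ the particle follows the flow of
\[H=\tfrac12p_x^2+V_1(x)+\tfrac12p_y^2+V_2(y).\]
A vertical side reverses $p_x$, a horizontal side reverses $p_y$, and the motion stops
at a corner of $P$. The resulting flow $(\varphi_t)$ preserves the sets
\[S_{E,E_1}=\big\{\tfrac12p_x^2+V_1(x)=E_1,\ \tfrac12p_y^2+V_2(y)=E-E_1,\ (x,y)\in P\big\}.\]
As in \cite{FRK}, we call it \emph{uniquely ergodic} on $S_{E,E_1}$ if
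\begin{itemize}
\item[(i)] every orbit is infinite in at least one direction of time, and
\item[(ii)] there is a probability measure $m$ such that the time average of every
continuous $f:S_{E,E_1}\to\R$ along every infinite half-orbit converges to $\int f\,dm$.
\end{itemize}

\subsection{Admissible potentials}
An even $C^2$ function $V:\R\to\R$ is \emph{admissible} if
\begin{itemize}
\item[(V1)] $V(0)=0$, $V'>0$ on $(0,\infty)$, and $V(x)\to\infty$ as $x\to\infty$;
\item[(V2)] $V$ is real analytic on $(0,\infty)$;
\item[(V3)] $2VV''\geq (V')^2$ on $(0,\infty)$, that is, $\sqrt V$ is convex there.
\end{itemize}
Equality holds identically in (V3) exactly when $V$ is quadratic. The potentials in
\cite[Theorem~1.2]{FRK} are the $Deck$ potentials satisfying (V3). Besides (V1) and
(V2), the class $Deck$ imposes two conditions on the holomorphic extension of $V$,
which we shall not need.

\subsection{Main results}
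The following statement contains \cite[Theorem~1.2]{FRK}.

\begin{theorem}\label{thm:main}
Let $P\in\mathscr R$ and let $V_1,V_2$ be admissible. Assume that either
\begin{itemize}
\item[$(\alpha)$] $V_1$ and $V_2$ are not both quadratic, or
\item[$(\beta)$] they are quadratic and $V_1=\Omega^2V_2$ for an irrational $\Omega>0$.
\end{itemize}
Then, for each $E>0$, the flow on $S_{E,E_1}$ is uniquely ergodic for almost every
$E_1\in[0,E]$.
\end{theorem}

We deduce it from a statement about interval exchanges. Let $X$ be a bounded open
interval and let $D,D'\subset X$ have $d\geq1$ points each. An \emph{interval exchange}
is a bijection $T:X\setminus D\to X\setminus D'$ that translates the components of
$X\setminus D$, by amounts $\tau_0,\dots,\tau_d$, onto the components of $X\setminus D'$.
It has a \emph{connection} if $T^tc\in D$ for some $c\in D'$ and $t\geq0$. It is
\emph{uniquely ergodic} if normalized Lebesgue measure $\lambda$ is its only
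non-atomic invariant probability measure. A family $(T_s)$ is $C^1$ if $d$ is constant
and the ends of $X$, the points of $D$ and $D'$, and the $\tau_i$ are $C^1$ functions
of $s$.

\begin{theorem}\label{thm:iet}
Let $(T_s)_{s\in J}$ be a $C^1$ family of interval exchanges over a compact interval,
with $\tau_i'>0$ for all $i$. Let $J_0$ be the set of $s$ for which $T_s$ has no
connection. Then $T_s$ is uniquely ergodic for almost every $s\in J_0$.
\end{theorem}

For $C^2$ families this is essentially a special case of \cite[Theorem~6.2]{MW14}, which
also gives a Diophantine property and allows other measures on $J$. Our contribution
is the proof. It uses the following result of Keane \cite{Ke} and of Zemlyakov and
Katok \cite{ZK}; see also \cite{Yo}.

\begin{theorem}\label{thm:min}
If an interval exchange has no connection, then all its infinite half-orbits are
dense. The same holds for a translation flow on a compact connected translation
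surface if no orbit segment joins two points, possibly equal, of a non-empty finite
set containing the cone points.
\end{theorem}

\subsection{Outline of the proof}
Sections~\ref{sec:osc} and~\ref{sec:red} show that the return maps to a wall form a
family as in Theorem~\ref{thm:iet}. The change of coordinates is that of
\cite{BEF,FRK}, the exclusion of saddle connections follows
\cite[Proposition~4.3 and Lemma~4.6]{FRK}, and the sign of $\tau_i'$ has the same
source as in \cite{Fr,FRK}. Taking a wall as the section makes tilings unnecessary.

Sections~\ref{sec:crit} and~\ref{sec:par} prove Theorem~\ref{thm:iet}. Consider the
first time a singular orbit comes within distance $r$ of $D$. For most parameters it
does not come within $\eta r$ at that time, because the last point of an orbit
segment moves with $s$ at least as fast as the earlier ones, up to a constant factor.
If this holds on a long enough run of scales, two pigeonhole arguments show that an
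invariant measure gives comparable mass to all intervals of a certain small length.
Section~\ref{sec:proof} returns to the flow.

The idea of deriving unique ergodicity from the spacing of singular orbits is due to
Boshernitzan \cite{Bo}; see also \cite{Ve}. His condition compares distances with
orbit lengths, whereas ours compares distances only with each other. Surrounding bad
parameters by much longer disjoint intervals is a standard device in nondivergence
estimates such as \cite{MW02}. To our knowledge, Proposition~\ref{prop:crit} and the
resulting proof of Theorem~\ref{thm:iet} are new.

\section{Travel times of a single oscillator}\label{sec:osc}

Let $V$ be admissible and let $\bar x(e)$ be the positive solution of $V(x)=e>0$. Put
\[\psi(x,e)=\int_0^x\frac{dz}{\sqrt{2(e-V(z))}}\quad\text{for }|x|\leq\bar x(e),
\qquad q(e)=\psi(\bar x(e),e).\]
Thus $q(e)$ is a quarter of the period at energy $e$.

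\begin{lemma}\label{lem:osc}
\textup{(a)} For $a>0$, the function $\psi(a,\cdot)$ is analytic on $(V(a),\infty)$. Its
derivative is negative and tends to $-\infty$ as $e\downarrow V(a)$.

\textup{(b)} The function $q$ is analytic on $(0,\infty)$. It equals $\pi/(2\omega)$ if
$V(x)=\omega^2x^2/2$, and it is strictly decreasing if $V$ is not quadratic.
\end{lemma}

\begin{proof}
(a) The integral defining $\psi(a,e)$ is holomorphic for $\operatorname{Re}e>V(a)$, with
derivative $-\int_0^a(2(e-V(z)))^{-3/2}dz$. The latter integral diverges at $e=V(a)$,
since $V(a)-V(z)=O(a-z)$, and monotone convergence gives the limit.

(b) For $e>e_0=V(a)$, the substitution $V(z)=e_0+(e-e_0)v$ gives
\[q(e)=\psi(a,e)+\sqrt{\frac{e-e_0}{2}}\int_0^1\frac{\bar x'(e_0+(e-e_0)v)}{\sqrt{1-v}}\,dv.\]
As $\bar x$ extends holomorphically to a neighbourhood of $[e_0,e]$, the right side is
analytic in $e$. Since $e_0>0$ is arbitrary, $q$ is analytic. Next let $G$ be the
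inverse of $\sqrt V$ on $(0,\infty)$. Substituting $z=G(\sqrt e\sin\theta)$ gives
\[q(e)=\frac1{\sqrt2}\int_0^{\pi/2}G'(\sqrt e\sin\theta)\,d\theta.\]
By (V2) and (V3), $G'$ is analytic and non-increasing. So either it is strictly
decreasing, and then so is $q$, or it is a constant $\sqrt2/\omega$, and then
$V(x)=\omega^2x^2/2$.
\end{proof}

\section{From the impact flow to interval exchanges}\label{sec:red}

We work under the assumptions of Theorem~\ref{thm:main}. Fix $E$, write $s=E_1$, and
let $\psi_i,q_i,\bar x_i$ be the functions associated with $V_i$. Let $\mathcal A$ and
$\mathcal B$ be the sets of distances of the vertical and of the horizontal sides of $P$
from the parallel axis. The numbers $V_1(a)$, $a\in\mathcal A$, and $E-V_2(b)$,
$b\in\mathcal B$, cut $(0,E)$ into finitely many open intervals. Fix one of them, $I$, and
keep in $\mathcal A$ and $\mathcal B$ only the elements with $V_1(a)<s<E-V_2(b)$ on $I$.

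The particle stays in the part of $P$ where $|x|\leq\bar x_1(s)$ and
$|y|\leq\bar x_2(E-s)$. The map $(x,y)\mapsto(\psi_1(x,s),\psi_2(y,E-s))$ sends this region
onto a polygon $Q_s\in\mathscr R$. Along an orbit the new coordinates have derivatives
$\sgn p_x$ and $\sgn p_y$, so the flow becomes the billiard in $Q_s$ with velocities
$(\pm1,\pm1)$. The arrangement of the sides of $Q_s$ is the same for all $s\in I$. The
distance of each side from the parallel axis is one of the functions
\begin{equation}\label{eq:sides}
\begin{aligned}
&\psi_1(a,s)\ \ (a\in\mathcal A),&&q_1(s)&&\text{for a vertical side},\\
&\psi_2(b,E-s)\ \ (b\in\mathcal B),&&q_2(E-s)&&\text{for a horizontal side}.
\end{aligned}
\end{equation}
We call the sides given by $\psi_1$ or $\psi_2$ \emph{walls}. The other sides consist of
turning points. By Lemma~\ref{lem:osc}, the functions in the first row have derivative
$\leq0$ and those in the second have derivative $\geq0$, with strict inequality for walls.

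In the coordinates
\[\xi=\sgn(p_x)\,\psi_1(x,s),\qquad\zeta=\sgn(p_y)\,\psi_2(y,E-s),\]
the phase space consists of four reflected copies of $Q_s$, and the velocity is $(1,1)$.
Gluing corresponding sides gives the usual unfolding, a compact connected translation
surface $M_s$. A \emph{saddle connection} is an orbit segment of positive length between
two vertices of these copies, possibly equal. Let $I_0$ be the set of $s\in I$ for which
there is none.

\begin{lemma}\label{lem:conn}
The set $I\setminus I_0$ is at most countable.
\end{lemma}

\begin{proof}
The duration of a saddle connection equals both the horizontal and the vertical distance
travelled in $Q_s$. So it is an integer combination of each row of \eqref{eq:sides}, and
$s$ is a zero of
\[F(s)=n_0q_1(s)+\sum_{a\in\mathcal A}n_a\psi_1(a,s)-m_0q_2(E-s)-\sum_{b\in\mathcal B}m_b\psi_2(b,E-s)\]
for some integers that are not all zero. There are countably many such functions and
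they are analytic on $I$. It therefore suffices to show that none vanishes identically.

If some $n_a\neq0$, take the largest such $a$. By Lemma~\ref{lem:osc}, $F$ is analytic on
$(V_1(a),\sup I)$ and $|F'|\to\infty$ at $V_1(a)$, because all the other non-zero terms
are analytic at that point. Hence $F\not\equiv0$. The case $m_b\neq0$ is symmetric. In
the remaining case, $F\equiv0$ would make $q_1(s)/q_2(E-s)$ a rational constant. But
this ratio is strictly decreasing under $(\alpha)$ and equals $1/\Omega$ under $(\beta)$.
\end{proof}

Suppose that $Q_s$ has a wall. Let $\Sigma_s\subset M_s$ be the open segment of states
that leave this wall with one chosen velocity. The coordinate $u=\xi-\zeta$ identifies
$\Sigma_s$ with an interval $X$. Let $T_s$ be the first return map to $\Sigma_s$, left
undefined where the orbit reaches a vertex before returning.

\begin{lemma}\label{lem:return}
Every $s_0\in I_0$ has a compact neighbourhood $J\subset I$ over which $(T_s)$ is a $C^1$
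family of interval exchanges with all $\tau_i'>0$. For $s\in J\cap I_0$, the map $T_s$ has
no connection.
\end{lemma}

\begin{proof}
First let $s=s_0$. By Theorem~\ref{thm:min}, every infinite half-orbit meets $\Sigma_s$.
Follow backward each of the finitely many orbits that end at a vertex, until it first
meets $\Sigma_s$. The points obtained form the set $D$ on which $T_s$ is undefined. The
orbits that start at a vertex give in the same way the set $D'$ on which $T_s^{-1}$ is
undefined. Since parallel orbits can be separated only by a vertex, all points in a
component of $X\setminus D$ meet the same sequence of sides before they return.

The coordinate $u$ is constant between reflections. By \eqref{eq:star}, a reflection in a
vertical side at distance $h$ from the axis sends $\xi$ from $h$ to $-h$, so it adds $-2h$
to $u$. Likewise, a horizontal side at distance $h$ adds $2h$. Thus $T_s$ translates the
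$i$th component by
\begin{equation}\label{eq:tau}
\tau_i(s)=2\sum_{\text{horizontal}}h(s)-2\sum_{\text{vertical}}h(s),
\end{equation}
where the sums run over the reflections up to and including the return. So $T_s$ is an
interval exchange; here $d\geq1$, since otherwise $T_s$ would be the identity.

Consider the segments that define $D$ and $D'$, and one returning segment from each
component of $X\setminus D$. These finitely many segments contain no vertex in their
interiors, so they persist, with the same sequences of sides, for $s$ near $s_0$. The
description above therefore holds for such $s$, with the same formulas \eqref{eq:tau}.
The ends of $X$ and the points of $D$ and $D'$ are fixed integer combinations of the
functions \eqref{eq:sides}, so the family is $C^1$. Each reflection makes a non-negative
contribution to $\tau_i'$. The last one takes place at a wall, so $\tau_i'>0$. Finally, a
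connection of $T_s$ extends to a saddle connection.
\end{proof}

\section{A criterion for unique ergodicity}\label{sec:crit}

In this section $T$ is an interval exchange with no connection, so each $c\in D'$ has a
dense forward orbit. We shall use repeatedly that $c$ is not in the image of $T$. Fix
$0<\eta\leq1/4$, write $B(c,r)=(c-r,c+r)$, and put
\[N=2d(d+1),\qquad L=(d+1)(N+1).\]

\begin{definition}
A scale $r>0$ is \emph{gradual} if, for every $c\in D'$, the first point of the forward
orbit of $c$ at distance less than $r$ from $D$ is at distance at least $\eta r$ from $D$.
\end{definition}

The first step shows that a neighbourhood of $c$ can be moved intact to either side of $c$.

\begin{lemma}\label{lem:side}
Let $c\in D'$ and $B(c,2W)\subset X$, and suppose that the scales
$W,\eta W,\dots,\eta^NW$ are gradual. Then one iterate of $T$ translates $B(c,\eta^NW)$
into $(c,c+2W)$, and another translates it into $(c-2W,c)$.
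\end{lemma}

\begin{proof}
By symmetry it is enough to treat $(c,c+2W)$. Put $x_t=T^tc$ and let $n\geq1$ be the first
time at which $x_n\in(c,c+W)$. Let $\rho_t$ be the largest $\rho\leq W$ such that
$(x_k,x_k+\rho)$ misses $D$ for all $k<t$. Then $T^t$ translates $[c,c+\rho_t)$ onto
$U_t=[x_t,x_t+\rho_t)$.

The intervals $U_0,\dots,U_{n-1}$ are pairwise disjoint. Indeed, if $U_k$ meets $U_l$ with
$k<l<n$, then $U_0=[c,c+W)$ meets $U_{l-k}$, because $T$ is injective. The interval
$U_{l-k}$ lies in the image of $T$, so it does not contain $c$. Hence its left end
$x_{l-k}$ belongs to $(c,c+W)$, contrary to the choice of $n$.

Now $\rho_{t+1}<\rho_t$ only if $U_t$ contains a point of $D$. By disjointness, $\rho_t$
takes at most $d+1$ values for $t<n$. For each value $\rho$, the corresponding points $x_t$
are at least $\rho$ apart, so at most $2d$ of them lie at distance less than $\rho$ from
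$D$. Therefore
\begin{equation}\label{eq:count}
\#\{t<n:\dist(x_t,D)<\rho_t\}\leq N.
\end{equation}

For $0\leq i\leq N$, let $t_i$ be the first time at which $\dist(x_t,D)<\eta^iW$. Then
$\dist(x_{t_i},D)<\eta^iW\leq\rho_{t_i}$, and $t_0<\dots<t_N$ because the scales are
gradual. By \eqref{eq:count}, $t_N\geq n$. Thus $\dist(x_t,D)\geq\eta^NW$ for all $t<n$, and
$T^n$ translates $B(c,\eta^NW)$ onto $B(x_n,\eta^NW)$. This interval misses $c$ and its
centre is in $(c,c+W)$, so it is contained in $(c,c+2W)$.
\end{proof}

\begin{proposition}\label{prop:crit}
If there are infinitely many $j\geq1$ for which all the scales
$\eta^{j+1},\dots,\eta^{j+L}$ are gradual, then $T$ is uniquely ergodic.
\end{proposition}

\begin{proof}
Let $\mu$ be a non-atomic invariant probability measure. Take one of the given $j$, so
large that $B(c,\eta^j)\subset X$ for all $c\in D'$, and put $r_k=\eta^{j+k(N+1)}$. All
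intervals below are open and contained in $X$.

\emph{Step 1. For $0\leq k\leq d$ and every interval $U$ of length $r_k$, there is
$c\in D'$ with}
\begin{equation}\label{eq:sandwich}
\mu(B(c,r_{k+1}))\leq\mu(U)\leq\mu(B(c,r_k)).
\end{equation}
Apply $T^{-1}$ to $U$ until it first contains a point $c\in D'$. This must happen, since
the forward orbits of the points of $D'$ enter $U$. The result is an interval with the
same length and measure as $U$. It lies in $B(c,r_k)$, which gives the upper bound. It
contains $(c,c+r_k/2)$ or $(c-r_k/2,c)$, so Lemma~\ref{lem:side} with $W=\eta r_k$ gives the
lower bound.

\emph{Step 2. If $U$ has length $r_0$ and $U'$ has length $r_d$, then
$\mu(U)\geq\mu(U')$.}
Otherwise choose numbers $\mu(U)<v_0<\dots<v_d<\mu(U')$. For each $k\leq d$, some interval
of length $r_k$ is contained in $U$ and some interval of length $r_k$ contains $U'$.
Sliding one to the other, we find an interval of length $r_k$ with measure exactly $v_k$.
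Step~1 assigns to it a point of $D'$. As $D'$ has only $d$ points, two indices $k<l$ are
assigned the same point $c$. Then \eqref{eq:sandwich} gives
\[v_l\leq\mu(B(c,r_l))\leq\mu(B(c,r_{k+1}))\leq v_k,\]
a contradiction.

\emph{Step 3.} Up to finitely many points, $X$ is covered by at most $2|X|/r_d$ intervals
of length $r_d$. One of them has measure at least $r_d/(2|X|)$. By Step~2, every interval
$U$ of length $r_0$ satisfies $\mu(U)\geq\delta\lambda(U)$, where
$\delta=\frac12\eta^{d(N+1)}$. Since $r_0$ can be arbitrarily small,
$\mu\geq\delta\lambda$. The same inequality then applies to the invariant probability
measure $(\mu-\delta\lambda)/(1-\delta)$. Iterating, we get
$\mu\geq(1-(1-\delta)^n)\lambda$ for all $n$, so $\mu=\lambda$.
\end{proof}

\section{Gradual scales in monotone families}\label{sec:par}

Let $(T_s)_{s\in J}$ and $J_0$ be as in Theorem~\ref{thm:iet}. We write $|\cdot|$ for
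Lebesgue measure on $J$.

\begin{lemma}\label{lem:par}
There is a constant $C$ such that, for every $0<\eta\leq1/4$,
\[\limsup_{r\to0}\big|\{s\in J_0:\text{the scale $r$ is not gradual for }T_s\}\big|\leq C\eta.\]
\end{lemma}

\begin{proof}
Choose $0<\kappa\leq K$ such that all $\tau_i'\geq\kappa$, and such that $K$ bounds the
absolute values of the derivatives of the $\tau_i$ and of the points of $D$ and $D'$. Fix
one of the $d$ points $c=c(s)$ of $D'$. For a word $w=(i_0,\dots,i_{t-1})$ in
$\{0,\dots,d\}$ and a point $\beta=\beta(s)$ of $D$, put
\[f_{w,\beta}=c+\tau_{i_0}+\dots+\tau_{i_{t-1}}-\beta.\]
This equals $T_s^tc-\beta$ whenever $w$ is the itinerary of $c$, that is, the list of
components of $X\setminus D$ containing $c,\dots,T_s^{t-1}c$. If $t\geq t_*:=4K/\kappa$,
then on all of $J$
\begin{equation}\label{eq:speed}
f_{w,\beta}'\geq\kappa t/2,\qquad
|f_{w',\beta'}'|\leq2Kt\quad\text{for all $\beta'$ and all $w'$ of length at most }t.
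\end{equation}

Call $s\in J_0$ \emph{bad} if, at the first time $t$ with $\dist(T_s^tc,D)<r$, we have
$|T_s^tc-\beta|<\eta r$ for some $\beta\in D$. The set of $s\in J_0$ with
$\dist(T_s^tc,D)<r$ for some $t<t_*$ decreases to the empty set as $r\downarrow0$. So we
may discard the bad parameters with $t<t_*$. Group the others according to the pair
$(w,\beta)$, where $w$ is the itinerary of length $t$. By \eqref{eq:speed}, each group has
measure at most $4\eta r/(\kappa t)$.

From each non-empty group choose a member $s$ and put
\[J_{w,\beta}=\{s'\in J:|s'-s|\leq r/(8Kt)\}.\]
For small $r$ this interval has length at least $r/(8Kt)$. We claim that for small $r$
these intervals are pairwise disjoint. Let $s'\in J_{w,\beta}$. By \eqref{eq:speed}, each
$f_{w',\beta'}$ with $w'$ an initial segment of $w$ changes by at most $r/4$ between $s$
and $s'$. At the parameter $s$, the orbit stays at distance at least $r$ from $D$ before
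time $t$. By induction on $k$, the itinerary at $s'$ is therefore still $w$, and
\[\dist(T_{s'}^kc,D)\geq3r/4\quad\text{for }k<t,\qquad|T_{s'}^tc-\beta|<r/2.\]
So $t$ is the first time at which the orbit at $s'$ is at distance less than $r/2$ from
$D$. If $r$ is smaller than all the gaps between points of $D$, then $\beta$ is the only
point that close. Hence $s'$ determines $(w,\beta)$, which proves the claim.

Each group has measure at most $(32K\eta/\kappa)|J_{w,\beta}|$, so together they have
measure at most $32K\eta|J|/\kappa$. Summing over $c$ proves the lemma with
$C=32dK|J|/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iet}]
Fix $\eta$. Let $Z_j$ be the set of $s\in J_0$ for which at least one of the scales
$\eta^{j+1},\dots,\eta^{j+L}$ is not gradual. Lemma~\ref{lem:par} gives
$\limsup_j|Z_j|\leq CL\eta$. By Proposition~\ref{prop:crit}, any $s\in J_0$ for which $T_s$
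is not uniquely ergodic belongs to $Z_j$ for all large $j$. By Fatou's lemma these
parameters lie in a set of measure at most $CL\eta$. As $C$ and $L$ do not depend on
$\eta$, they form a null set.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

It suffices to consider one interval $I$ of Section~\ref{sec:red} and, by
Lemma~\ref{lem:conn}, only $s\in I_0$. For such $s$, an orbit of $(\varphi_t)$ meets a
vertex of $Q_s$ at most once. Every corner of $P$ that the particle can reach is such a
vertex, so (i) holds. Moreover, each infinite half-orbit eventually avoids all vertices. We
prove (ii) with $m$ equal to the normalized area $d\xi\,d\zeta$.

If $Q_s$ has no wall, it is a rectangle and $M_s$ is a torus. The flow on it is irrational
because it has no saddle connection, and (ii) follows.

Otherwise, countably many of the intervals $J$ of Lemma~\ref{lem:return} cover $I_0$. By
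Theorem~\ref{thm:iet}, the return map $T=T_s$ is uniquely ergodic for almost every
$s\in I_0$. Fix such an $s$. Every infinite forward orbit of the flow meets $\Sigma_s$ at a
point $u$ whose forward $T$-orbit is infinite, and it remains to pass from $T$ to the flow
in the standard way.

For each $k\geq1$, the function $T^k-\mathrm{id}$ takes finitely many values, and by
Theorem~\ref{thm:min} none of them is zero. Hence, for any $n$, a sufficiently short interval is
visited at most once in $n$ consecutive steps. Every weak limit on $\overline X$ of the
measures $\frac1n\sum_{k<n}\delta_{T^ku}$ is therefore non-atomic. It gives no mass to the
discontinuities, so it is invariant and equals $\lambda$. It follows that the averages
along the orbit of $u$ of any bounded function with finitely many discontinuities converge
to its $\lambda$-mean. Given a continuous $f$ on $S_{E,s}$, apply this to the bounded
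return time $\vartheta$ and to $\hat f(u)=\int_0^{\vartheta(u)}f(\varphi_tu)\,dt$. We obtain
\[\lim_{R\to\infty}\frac1R\int_0^Rf(\varphi_tu)\,dt
=\frac{\int\hat f\,d\lambda}{\int\vartheta\,d\lambda}=\int f\,dm.\]
Backward orbits are treated in the same way, since $T^{-1}$ has the same invariant measures
as $T$. \qed

\section{Remaining cases}

\subsection*{Resonant harmonic oscillators}
When both potentials are quadratic and $\Omega$ is rational, Lemma~\ref{lem:conn} can fail
and periodic orbits can persist over intervals of partial energies. This case lies outside
Theorem~\ref{thm:main}, and we have not reproved the separate results about it in
\cite{FRK}. Resonances for more general potentials and polygons are studied in \cite{Fr24}.

\subsection*{Other potentials and polygons}
Without (V3) or \eqref{eq:star}, the terms of \eqref{eq:tau} need not all move in the same
direction. Proposition~\ref{prop:crit} still applies to the return maps that have no
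connection. What we lack is a substitute for the lower bound in \eqref{eq:speed}.

\end{document}
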